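\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Martin boundary of lamplighter, Baumslag--Solitar and Sol groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be a lamplighter group, a solvable Baumslag--Solitar group, or
$\Z^d\rtimes_A\Z$ with $A$ hyperbolic. We describe the full Martin
compactification of every finitely supported irreducible random walk on
$\Gamma$ with nonzero drift. It is the quotient of one explicit
compactification $\widehat\Gamma$ by five compact groups. Besides the stable
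and unstable spaces, the boundary of $\widehat\Gamma$ contains copies of the
full shift, the solenoid or the torus. A copy at infinite height shrinks to a
point if and only if the corresponding harmonic measure is absolutely
continuous. For walks on the standard generators the Martin compactification
is $\widehat\Gamma$ itself. The proof combines an exponential change of measure
with a rearrangement of paths.
\end{abstract}

\section{Introduction and results}

Let $\mu$ be a probability measure on a countable group $\Gamma$, whose support
$S$ is finite and generates $\Gamma$ as a semigroup. For $r>0$ consider the
Green kernel and, when it is finite, the Martin kernel
\[
G(x,y)=\sum_{i=0}^\infty r^{-i}\mu^{*i}(x^{-1}y),\qquad
K(x,y)=\frac{G(x,y)}{G(e,y)}.
\]
The Martin compactification is the smallest compactification of $\Gamma$ to
which every $K(x,\cdot)$ extends continuously. Its boundary points are the
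limits of $K(\cdot,y)$ as $y\to\infty$. Each limit $f$ is harmonic, in the sense
that $\sum_s\mu(s)f(xs)=rf(x)$. The extreme ones form the minimal boundary.

For walks with drift on $\Z^d$, Ney and Spitzer \cite{NS} showed that the Martin
boundary is a sphere. For hyperbolic groups Ancona \cite{Anc} identified it with
the Gromov boundary. Much less is known for solvable groups of exponential
growth. The study of their Poisson boundaries goes back to Kaimanovich and
Vershik \cite{KV} and Kaimanovich \cite{Kai}. \'Elie \cite{Elie} and Brofferio
\cite{Bro} treated spread-out walks on nondiscrete affine groups, and the
positive harmonic functions of Brownian motion on Sol and on treebolic space
were found in \cite{BSW, BSSW}. On the lamplighter group, Woess \cite{Woe} found
the minimal boundary of the nearest neighbor walk which gives each lamp it
passes a uniformly distributed state. Brofferio and Woess \cite{BW1} obtained
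the full Martin compactification of that walk, with or without drift, from
explicit formulas on trees. In \cite{BW2} they found the minimal boundary of the
more general semi-isotropic walks, and noted that the method of \cite{BW1} for
the full boundary seems hard to extend even to this class. We know of no
description of the full Martin boundary for a general finitely supported walk on
a lamplighter group, or for any such walk on a solvable Baumslag--Solitar group
of exponential growth or on a lattice of Sol. Here we give one for all walks with
drift.

We treat these groups together. Let $V_+$ and $V_-$ be locally compact abelian
groups, each with an invariant metric $|v-v'|$ whose closed balls are compact.
Let $\alpha$ be a topological automorphism of each of them such that, for some
$\lambda>1$,
\[
|\alpha^{-1}v|\le\lambda^{-1}|v|\ \text{ on }V_+,\qquad
|\alpha v|\le\lambda^{-1}|v|\ \text{ on }V_-.
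\]
We write $v=(v_+,v_-)$ for the elements of $V=V_+\times V_-$. Let $N\ne\{0\}$ be
a discrete cocompact subgroup of $V$ with $\alpha N=N$, and put
\[
X=V/N,\qquad \Gamma=N\rtimes\Z,\qquad (n,k)(n',k')=(n+\alpha^kn',k+k').
\]
The coordinates of $x\in\Gamma$ are denoted by $n(x)$ and $h(x)$, and $h(x)$ is
the \emph{height}. We identify $u\in N$ with $(u,0)$ and put $t=(0,1)$. The main
examples are these.
\begin{itemize}
\item $\Gamma=F\wr\Z$, with $F$ finite abelian. Here $V_+$ and $V_-$ consist of
the maps $\Z\to F$ vanishing on a right and on a left half-line, respectively,
$\alpha$ is the shift to the right, $N$ is the diagonal, and $X=F^\Z$.
\item $\Gamma=BS(1,q)$, $q\ge2$. Here $V_+=\R$, $V_-=\mathbb Q_q$, $N=\Z[1/q]$,
$\alpha$ is multiplication by $q$, and $X$ is the $q$-adic solenoid.
\item $\Gamma=\Z^d\rtimes_A\Z$, where $A\in GL_d(\Z)$ has no eigenvalue of
modulus one. Here $V_+$ and $V_-$ are the unstable and stable subspaces, and $X$
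is the $d$-torus. For $d=2$ these groups are, up to finite index, the lattices
of Sol.
\end{itemize}

Put $\varphi(s)=\sum_g\mu(g)e^{sh(g)}$. Our only further assumption, in force
throughout the paper, is
\begin{equation}\label{eq:ass}
r>\min_{s\in\R}\varphi(s).
\end{equation}
For $r=1$ it says that the drift $\sum_g\mu(g)h(g)$ is nonzero. For $r>1$ it
always holds.

Define injective homomorphisms $\iota_\pm:V_\pm\to X$ by
$\iota_+\xi=(\xi,0)+N$ and $\iota_-\xi=(0,-\xi)+N$. For $n\in N$ put
$\Delta n=\iota_+n_+=\iota_-n_-$. The group $\Delta N$ is the dense group of
homoclinic points of $\alpha$ in $X$, see Lind and Schmidt \cite{LS} and the
Appendix. Let $\Zb=\Z\cup\{\pm\infty\}$,
\[
W_+=V_+\times(\Z\cup\{-\infty\}),\qquad W_-=V_-\times(\Z\cup\{+\infty\}),
\]
and let $W_\pm^*$ be the one-point compactifications. We define
$\widehat\Gamma$ as the closure of $\Gamma$ under the embedding
\[
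(n,k)\mapsto\big((n_+,k),(n_-,k),\Delta n,k\big)\in
W_+^*\times W_-^*\times X\times\Zb.
\]
Its boundary is the disjoint union
\[
\partial\widehat\Gamma=W_+\sqcup W_-\sqcup(X\times\Zb).
\]
A sequence $(n,k)$ leaving all finite sets converges to $p\in W_\pm$ if
$(n_\pm,k)\to p$. It converges to $p\in X\times\Zb$ if $(\Delta n,k)\to p$ and
$(n_\pm,k)$ leave all compact subsets of $W_\pm$. The left action of $\Gamma$
extends continuously to $\widehat\Gamma$. We write
\[
P_+=V_+\times\{-\infty\},\qquad P_-=V_-\times\{+\infty\},\qquad
X_k=X\times\{k\}.
\]

\begin{theorem}\label{th:conv}
For every $x\in\Gamma$ the function $K(x,\cdot)$ extends continuously to
$\widehat\Gamma$.
\end{theorem}

Thus the Martin compactification is the quotient of $\widehat\Gamma$ by the
following relation on the boundary: $p\sim p'$ if $K(\cdot,p)=K(\cdot,p')$. This
relation has a rigid form.

\begin{theorem}\label{th:ident}
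There are compact subgroups $J_\pm$ of $V_\pm$ and $H_0,H_{+\infty},H_{-\infty}$
of $X$ such that the equivalence classes of $\sim$ are
\begin{itemize}
\item[(i)] the single points of $P_+\cup P_-$;
\item[(ii)] the sets $(\xi+\alpha^kJ_\pm)\times\{k\}\subset W_\pm$, where
$\xi\in V_\pm$, $k\in\Z$;
\item[(iii)] the sets $(\omega+\alpha^kH_0)\times\{k\}$, where $\omega\in X$,
$k\in\Z$;
\item[(iv)] the sets $(\omega+H_{\pm\infty})\times\{\pm\infty\}$, where
$\omega\in X$.
\end{itemize}
The minimal boundary is $P_+\cup P_-$. Moreover, $\iota_\pm J_\pm\subset H_0$,
and if $H_{+\infty}=H_{-\infty}=\{0\}$, then $H_0$ is a finite subgroup of
$\Delta N$.
\end{theorem}

To compute $H_{\pm\infty}$ we change the measure, as Goldie \cite{Gol} does for
perpetuities. By (\ref{eq:ass}) the equation $\varphi(s)=r$ has two roots
$s_\dn<s_\up$, and
\[
\mu^\up(g)=r^{-1}\mu(g)e^{s_\up h(g)},\qquad
\mu^\dn(g)=r^{-1}\mu(g)e^{s_\dn h(g)}
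\]
are probability measures with positive and negative drift, respectively. Let
$Z_i$ be the position of the walk started from $e$. Under $\mu^\up$ the sequence
$n(Z_i)_-$ converges a.s.~in $V_-$, and under $\mu^\dn$ the sequence $n(Z_i)_+$
converges a.s.~in $V_+$. The limits are perpetuities, and their laws $\nu^\up$
and $\nu^\dn$ are the \emph{harmonic measures}. Images of measures are written as
$x\nu$, $\iota_\pm\nu$, and so on, where $x$ acts on $V_\pm$ by
$\xi\mapsto n(x)_\pm+\alpha^{h(x)}\xi$.

\begin{theorem}\label{th:formula}
The weak limit $\pi^\up=\lim_{j\to\infty}\alpha^{-j}\iota_-\nu^\up$ exists, and
$K(x,(\cdot,+\infty))$ is the unique continuous version of
\begin{equation}\label{eq:formula}
e^{s_\dn h(x)}\,
\frac{\mathrm d\,[\iota_+(x\nu^\dn)*\pi^\up]}
{\mathrm d\,[\iota_+\nu^\dn*\pi^\up]}.
\end{equation}
The group $H_{+\infty}$ consists of the translations of $X$ which preserve
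$\pi^\up$. It equals $X$ if and only if $\nu^\up$ is absolutely continuous with
respect to the Haar measure of $V_-$. The same statements hold with the signs
and the arrows interchanged, where
$\pi^\dn=\lim_{j\to\infty}\alpha^{j}\iota_+\nu^\dn$.
\end{theorem}

For the walk of Brofferio and Woess \cite{BW1} both harmonic measures are
absolutely continuous, and $X$ does not appear in their boundary. The most usual
generating sets behave in the opposite way.

\begin{corollary}\label{cor:standard}
If $S\subset N\cup\{t,t^{-1}\}$, then all five groups are trivial, so the Martin
compactification is $\widehat\Gamma$.
\end{corollary}

The corollary applies to the `walk or switch' lamplighter walk, and to the
generators $a^{\pm1},t^{\pm1}$ of $BS(1,q)=\langle a,t\mid tat^{-1}=a^q\rangle$,
provided that $r=1$ and $\mu(t)\ne\mu(t^{-1})$, or that $r>1$. For such a walk on
$\Z^2\rtimes_A\Z$ the minimal boundary consists of two lines, while the Martin
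boundary contains infinitely many two-dimensional tori. The corollary also shows
that no smaller compactification works in Theorem \ref{th:conv} for all $\mu$.

We do not treat the critical value $r=\min\varphi$, which includes centered walks
at $r=1$. Outside the corollary, we say no more about $H_0$ and $J_\pm$ than what
is stated in Theorem \ref{th:ident}.

Several devices in the proofs are classical. Exchanging parts of two independent
paths at a place where they agree goes back to Karlin and McGregor \cite{KM}, and
in the theory of Gibbs measures to van den Berg \cite{vdB}. Our counting of local
modifications is a finite energy argument, as in Burton and Keane \cite{BK}. For
Theorem \ref{th:formula} we use Gibbs measures for the homoclinic relation in the
sense of Ruelle \cite{Rue}, and a construction of Patterson \cite{Pat}. The
infinite product in the proof of the corollary is in the spirit of Erd\H os
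\cite{Erd}; Brieussel and Tanaka \cite{BT} used his method to find singular
harmonic measures on Sol.

\section{Proofs}

Fix $s_0\in(s_\dn,s_\up)$, and replace $\mu(g)$ by $r^{-1}\mu(g)e^{s_0h(g)}$ and
$r$ by $1$. This multiplies $K(x,y)$ by $e^{-s_0h(x)}$, shifts $s_\up$ and
$s_\dn$ by $-s_0$, and leaves $\mu^\up$ and $\mu^\dn$ unchanged. Hence from now on
\[
r=1,\qquad \theta:=\mu(\Gamma)<1.
\]
The letter $C$ denotes constants depending only on $\Gamma$ and $\mu$. The setting
is symmetric under reversing the heights, exchanging $V_+$ with $V_-$, and
replacing $\alpha$ by $\alpha^{-1}$. So each statement below has a \emph{mirror
version}.

For $v\in V$ and $j\in\Z$ put $|v|^\pm_j=|\alpha^{-j}v_\pm|$. Then
$|v|^+_{j+1}\le\lambda^{-1}|v|^+_j$ and $|v|^-_{j-1}\le\lambda^{-1}|v|^-_j$. Let
$U_R$ be the image in $X$ of $\{v:|v|^+_{-R}\le1,\ |v|^-_R\le1\}$. These compact
sets form a base of neighborhoods of $0$, and $U_{R+1}$ lies in the interior of
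$U_R$. Writing $(n_+,0)=n'+v$ with $n'\in N$, we see that
\begin{equation}\label{eq:split}
\Delta n\in U_R\ \Longrightarrow\ n=n'+n'',\ \text{ where }n',n''\in N,\
|n'|^-_R\le1,\ |n''|^+_{-R}\le1 .
\end{equation}

The main results will be deduced from the following estimate of cross-ratios.

\begin{theorem}\label{th:cross}
There is a function $\varepsilon(R)\to0$, $R\to\infty$, with the following
property. Let $c\in\Z$ and
\[
h(x_1),h(x_2)\le c,\qquad |n(x_1)-n(x_2)|^+_c\le1,\qquad
|n(y_1)-n(y_2)|^-_{c+R}\le1 .
\]
Assume also that either
\begin{itemize}
\item[(a)] $h(y_1),h(y_2)\ge c+R$, or
\item[(b)] $h(y_1)=h(y_2)\le c$, and $|n(y_j)-n(x_i)|^+_{c+R}\ge1$ for all $i,j$.
\end{itemize}
Then
\[
\left|\log\frac{G(x_1,y_1)G(x_2,y_2)}{G(x_1,y_2)G(x_2,y_1)}\right|
\le\varepsilon(R).
\]
\end{theorem}

A \emph{path} from $x$ to $y$ is a word $\gamma=s_1\cdots s_l$ in $S$ with
$xs_1\cdots s_l=y$. Its weight is $w(\gamma)=\prod_i\mu(s_i)$, and
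$\p_{x,y}(\gamma)=w(\gamma)/G(x,y)$ is a probability measure on these paths. The
\emph{level} of a step is the height at which it starts. A step $s$ of level $j$
\emph{contributes} $\alpha^jn(s)$, so $n(y)-n(x)$ is the sum of all contributions.
Let $L_j$ be the number of steps of level $j$, and
\[
M_j=M_j(\gamma)=\sum_{i\in\Z}\lambda^{-|i-j|}L_i .
\]
If $z$ is the total contribution of some set of steps, then
\begin{equation}\label{eq:contr}
|z|^+_j\le CM_j\ \text{ if their levels are }\le j,\qquad
|z|^-_j\le CM_j\ \text{ if their levels are }\ge j .
\end{equation}

We next describe the rearrangement on which the proof rests. Let
$\rho=\max_{s\in S}|h(s)|$, and fix integers $a,b$ with $b-a\ge\rho$. A step is
\emph{low}, \emph{middle} or \emph{high} according as its level lies in
$(-\infty,a)$, $[a,b)$ or $[b,\infty)$. Let $\gamma$ be a path from $x$ to $y$ with
at least one middle step, and let $z$ be the total contribution of the middle
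steps. A \emph{piece} is a maximal run of low steps or of high steps. It is
\emph{initial} if it begins $\gamma$, \emph{final} if it ends $\gamma$, and
\emph{inner} otherwise. No step jumps over $[a,b)$. So the ends of a piece, apart
from the two ends of $\gamma$, have heights within $\rho$ of $a$ if the piece is
low, and within $\rho$ of $b$ if it is high. In particular, there are at most
$C(M_a+M_b)+1$ pieces.

Fix words $\tau_+$ and $\tau_-$ in $S$ representing $t$ and $t^{-1}$. Their powers
are called \emph{connectors}. The total contribution of a connector is $0$. Let
$\zeta$ and $\zeta'$ be words representing $u,u'\in N$ with
$\alpha^au+\alpha^bu'=z$. The \emph{rewired} path $\gamma^*$ starts from $x$ and
consists of
\begin{enumerate}
\item the initial piece, if there is one, and a connector to height $a$;
\item the inner low pieces in their original order, each preceded by a connector
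from $a$ to its original starting height, and followed by a connector back to $a$;
\item the word $\zeta$, the \emph{ascent} $\tau_+^{b-a}$, and the word $\zeta'$;
\item the inner high pieces, treated as in 2 with $b$ in place of $a$;
\item a connector to the starting height of the final piece, followed by that
piece, or a connector to $h(y)$ if there is no final piece.
\end{enumerate}
Every piece is run at its original heights and $N$ is abelian, so $\gamma^*$ ends
at $y$. The steps of $\gamma^*$ outside the pieces are called \emph{new}. Apart
from those of $\zeta$ and $\zeta'$, there are at most $C(b-a+M_a+M_b)$ of them.

If $h(x),h(y)\le a$, we also allow $b=\infty$. In that case the ascent, $\zeta'$,
part 4 and $M_b$ are omitted, and there are at most $C(1+M_a)$ new steps outside
$\zeta$.

\begin{lemma}\label{lem:rewire}
Fix $a,b$, a path $\gamma^*$ and $B\ge1$. Consider the paths $\gamma$ which have
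$l\ge1$ middle steps, satisfy $M_a(\gamma)+M_b(\gamma)\le B$, and can be rewired
into $\gamma^*$ with at most $B$ new steps. Their total weight is at most
$C^B\theta^lw(\gamma^*)$.
\end{lemma}

\begin{proof}
Each maximal run of new steps starts at a height within $\rho$ of $[a,b]$. If any
$\gamma$ as in the lemma exists, then $\gamma^*$ has at most $CB$ steps of such
levels: at most $B$ new ones, and at most $\lambda^\rho B$ in the pieces. So there
are at most $2^{CB}$ choices for the starting times of the runs, and at most $2^B$
for their lengths.

After this choice we know the word formed by the low steps of $\gamma$ and the word
formed by its high steps, since rewiring preserves the order within each of them.
Their joint weight is at most $C^Bw(\gamma^*)$. Together with the word formed by the
middle steps they determine $\gamma$, because at each time the current height tells
us from which of the three words the next step is taken. The total weight of all
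words of length $l$ is $\theta^l$.
\end{proof}

\begin{lemma}\label{lem:local}
(i) There is a constant $C_0$ such that $\E_{x,y}M_j\le C_0$ for all $x,y,j$.

(ii) If $h(x),h(y)\le a$ and $|n(y)-n(x)|^+_a\le1$, then
$\E_{x,y}\sum_{j\ge a}L_j\le C$.
\end{lemma}

\begin{proof}
Let $T=\sum_{a\le j<b}L_j$ and $B=b-a+M_a+M_b$. By (\ref{eq:contr}),
$|z|^-_a,|z|^+_b\le CB$. By Lemma \ref{lem:digits} in the Appendix we can take
$\zeta$ of length at most $CB$ and $\zeta'$ empty. Then there are at most $CB$ new
steps. Summing Lemma \ref{lem:rewire} over $\gamma^*$, we get for a large enough
constant $A$
\[
\p_{x,y}\{T=l,\ B\le l/A\}\le C^{l/A}\theta^l\le\theta^{l/2},\qquad l\ge1 .
\]
Therefore
\begin{equation}\label{eq:ET}
\E_{x,y}T\le A\,\E_{x,y}B+C .
\end{equation}

Put $\Lambda=\sum_{i\in\Z}\lambda^{-|i|}$, and fix an integer
$Q\ge\max\{\rho,4A\Lambda\}$. Let $\Sigma$ be the supremum of
$\sum_{j\in I}\E_{x,y}L_j$ over intervals $I$ of $Q$ consecutive integers. It is
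finite, since $\theta<1$ implies that the length of the path has finite mean. For
each such $I$ we have $\sum_{j\in I}\E_{x,y}M_j\le\Lambda\Sigma$. Hence, given $I$,
we can find $a$ in the preceding and $b$ in the following interval of length $Q$
such that $\E_{x,y}M_a,\E_{x,y}M_b\le\Lambda\Sigma/Q$. Now (\ref{eq:ET}) gives
\[
\Sigma\le A\,(3Q+2\Lambda\Sigma/Q)+C\le 3AQ+C+\Sigma/2 .
\]
So $\Sigma$ is bounded uniformly in $x$ and $y$, which proves (i).

For (ii) take $b=\infty$ and $B=1+M_a$. Since $z$ equals $n(y)-n(x)$ minus the low
contributions, (\ref{eq:contr}) gives $|z|^\pm_a\le CB$. Thus (\ref{eq:ET}) holds
again, and (i) applies to its right-hand side.
\end{proof}

For a path $\gamma$ from $x$, let $\ell_j(\gamma)$ be $n(x)$ plus the contributions
of the steps of level less than $j$. A step \emph{crosses} $j$ if exactly one of its
two ends has height less than $j$. The \emph{state} $\sigma_j(\gamma)$ consists of
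$\ell_j(\gamma)$ and the ordered list of the heights at which the steps crossing $j$
end. Two paths \emph{meet at} $j$ if their states at $j$ are equal. A path
\emph{descends through} $[a,b]$ if it visits a height $\ge b$ and later a height
$\le a$.

\begin{lemma}\label{lem:meet}
There is a function $\varepsilon_0(R)\to0$ such that the following hold.

(i) Under the assumptions of Theorem \ref{th:cross}, independent paths
$\gamma_1,\gamma_2$ with laws $\p_{x_1,y_1},\p_{x_2,y_2}$ meet at some
$j\in(c,c+R]$ with probability at least $1-\varepsilon_0(R)$.

(ii) If $h(x)\le c$ and $h(y)\ge c+R$, then the $\p_{x,y}$-probability of descending
through $[c,c+R]$ is at most $\varepsilon_0(R)$.
\end{lemma}

\begin{proof}
(i) Fix $M\ge1$ and put $\delta_j=\ell_j(\gamma_1)-\ell_j(\gamma_2)$. Suppose that
$c\le j\le c+R$ and $M_j(\gamma_1),M_j(\gamma_2)\le M$. Expressing $\delta_j$ by the
starting points and the steps of level $<j$, we get $|\delta_j|^+_j\le CM$ from
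(\ref{eq:contr}). Expressing it by the endpoints and the steps of level $\ge j$, we
get $|\delta_j|^-_j\le CM$. Since $N$ is discrete, $\pm\alpha^{-j}\delta_j$ lie in a
finite set depending only on $M$. Fix a word for each element of this set. Choose
$d=d(M)>3\rho$ so large that along these words and along $\tau_\pm$ the height stays
at distance less than $d/3$ from its initial value, and that $CM\lambda^{-d}<1$ for
the constant in (\ref{eq:contr}).

Call $j$ \emph{good} if $c+2d\le j\le c+R-2d$ and $M_{j\pm d}(\gamma_i)\le M$ for
$i=1,2$. By Lemma \ref{lem:local}(i) and Markov's inequality,
\begin{equation}\label{eq:good}
\p\{\text{there are fewer than $R/2$ good $j$}\}\le 8d/R+8C_0/M .
\end{equation}

Let $j$ be good, $a=j-d$ and $b=j+d$. Both paths have a middle step. This is clear in
case (a). In case (b), if $\gamma_i$ had only low steps, then (\ref{eq:contr}) would
give $|n(y_i)-n(x_i)|^+_{c+R}\le CM\lambda^{-d}<1$. The initial pieces are low. The
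final pieces are high in case (a) and low in case (b). The contributions $z_1,z_2$ of
the middle steps satisfy
\[
z_2=z_1+\delta_a-\delta_b .
\]
By Lemma \ref{lem:digits}, some word $\zeta$ of length at most $C(d+M)$ represents
$\alpha^{-a}z_1$. Let $\zeta_a$ and $\zeta_b$ be the chosen words for
$\alpha^{-a}\delta_a$ and $-\alpha^{-b}\delta_b$. Rewire $\gamma_1$ with $\zeta$ at
height $a$ and the empty word at height $b$. Rewire $\gamma_2$ with $\zeta_a\zeta$ at
height $a$ and $\zeta_b$ at height $b$.

The rewired paths have in common the word $\zeta$, the ascent, and in case (b) the
word $\tau_-^{b-a}$ which begins part 5. By the choice of $d$, each remaining part
stays on one side of $j$, so the lists of crossings of $j$ agree. If $z^*$ is the
contribution of the steps of level $<j$ in the common words, then
\[
\ell_j(\gamma_1^*)=\ell_a(\gamma_1)+z^*=\ell_a(\gamma_2)+\delta_a+z^*
=\ell_j(\gamma_2^*).
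\]
Thus $\gamma_1^*$ and $\gamma_2^*$ meet at $j$.

There is $d'=d'(M)>d+\rho$ such that all new and all removed steps have both ends at
heights in $(j-d',j+d')$. If $|i-j|>d'+\rho$, then rewiring does not change the
states at $i$. Indeed, the steps crossing $i$ lie in pieces of a single type, whose
order is preserved, and the steps on the side of $i$ away from $j$ are unchanged.

Let $\mathcal N$ be the set of pairs which meet nowhere in $(c,c+R]$ and have at least
$R/2$ good $j$. Apply the above map to every triple $(\gamma_1,\gamma_2,j)$ with
$(\gamma_1,\gamma_2)\in\mathcal N$ and $j$ good. The image meets at $j$, and at no
point of $(c,c+R]$ farther than $d'+\rho$ from $j$. So the image determines $j$ up to
$2(d'+\rho)+1$ choices. For a given $j$, Lemma \ref{lem:rewire}, summed over $l$,
bounds the total weight of the preimages by $C(M)w(\gamma_1^*)w(\gamma_2^*)$. Hence
$(R/2)\,\p(\mathcal N)\le C'(M)$. Combine this with (\ref{eq:good}), and let first
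$R\to\infty$ and then $M\to\infty$. All bounds are uniform in $c$ and in the four
points, so (i) follows.

(ii) Define good $j$ for the single path $\gamma$, discard those within $d'$ of $c$ or
$c+R$, and rewire $\gamma$ as we rewired $\gamma_1$ in case (a). In $\gamma^*$ all low
pieces precede all high pieces, so $\gamma^*$ does not descend through
$[j-d',j+d']$. Suppose that $\gamma$ descends through $[c,c+R]$, and let
$[i-d',i+d']$ be a subinterval with $|i-j|>2d'+\rho$. A shortest descent of $\gamma$
through this subinterval lies in a single piece, so it is present in $\gamma^*$. Thus
$\gamma^*$ again determines $j$ up to a number of choices depending only on $M$, and we
conclude as in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cross}]
Let $\gamma_1$ run from $x_1$ to $y_1$ and $\gamma_2$ from $x_2$ to $y_2$. Suppose that
they meet in $(c,c+R]$, and let $j$ be the lowest such meeting point. Cut both paths
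after each step crossing $j$. The resulting segments consist alternately of steps of
level $<j$ and of steps of level $\ge j$, and corresponding segments of the two paths
start at the same height. Exchange all segments of the second kind.

Since $\ell_j(\gamma_1)=\ell_j(\gamma_2)$, the new path from $x_1$ ends with
$N$-coordinate $n(y_2)$. Its final height is $h(y_2)$, because in case (a) the last
segment is exchanged, and in case (b) $h(y_1)=h(y_2)$. Likewise, the new path from
$x_2$ ends at $y_1$. The states at all $i\le j$ are unchanged, so $j$ is still the
lowest meeting point. Thus we have a bijection, preserving the product of the weights,
from the meeting pairs with endpoints $(y_1,y_2)$ to those with endpoints $(y_2,y_1)$.
Hence
\[
G(x_1,y_1)G(x_2,y_2)\,q_1=G(x_1,y_2)G(x_2,y_1)\,q_2,
\]
where $q_1$ and $q_2$ are the two probabilities of meeting. The assumptions are
symmetric in $y_1$ and $y_2$, so $q_1,q_2\in[1-\varepsilon_0(R),1]$ by Lemma
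\ref{lem:meet}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Fix $x$ and a boundary point $p$ of height $k$. Choose $c\ge|h(x)|$ such that
$|n(x)|^+_c,|n(x)|^-_{-c}\le1$, and $c\ge|k|$ if $k$ is finite. By irreducibility
$K(x,\cdot)$ is bounded away from $0$ and $\infty$. So it suffices to show, for each
$R$, that
\begin{equation}\label{eq:cauchy}
|\log K(x,y)-\log K(x,y')|\le2\varepsilon(R)
\end{equation}
for all $y,y'\in\Gamma$ close enough to $p$. We use Theorem \ref{th:cross} with
$x_1=x$ and $x_2=e$.

Let $p\in W_-$. Near $p$ we have $|n(y)-n(y')|^-_{c+R}\le1$. If $k=+\infty$, then (a)
holds. If $k$ is finite, then $|n(y)_+|\to\infty$ as $y\to p$, so (b) holds. This gives
(\ref{eq:cauchy}). For $p\in W_+$ we use the mirror version.

Let $p\in X_k$. By symmetry we may assume that $k\ne-\infty$. Then
$|n(y)_-|\to\infty$ as $y\to p$, and also $|n(y)_+|\to\infty$ if $k$ is finite. Near
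$p$, (\ref{eq:split}) gives $n(y')-n(y)=n'+n''$ with
$|n'|^-_{c+R},|n''|^+_{-c-R}\le1$. Put $y''=(n(y)+n',h(y'))$. Then $n(y'')_-$ is at a
bounded distance from $n(y)_-$, and $n(y'')_+$ is at a bounded distance from
$n(y')_+$. So Theorem \ref{th:cross} applies to $y,y''$, by (a) if $k=+\infty$ and by
(b) otherwise. The mirror version of case (b) applies to $y'',y'$. Adding the two
estimates, we obtain (\ref{eq:cauchy}).
\end{proof}

For $p\in\partial\widehat\Gamma$, let $\p^p$ be the law of the Markov chain $(Z_i)$
which starts from $e$ and moves from $x$ to $xs$ with probability
$\mu(s)K(xs,p)/K(x,p)$. It depends only on the class of $p$. If the word $\gamma_0$
represents $x$, then it begins a path from $e$ to $y$ with $\p_{e,y}$-probability
$w(\gamma_0)K(x,y)$. So the finite-dimensional distributions of $\p_{e,y}$ converge to
those of $\p^p$ as $y\to p$.

\begin{lemma}\label{lem:limit}
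Under $\p^p$ the chain converges a.s.~in $\widehat\Gamma$ to a point
$Z_\infty\in P_+\cup P_-$. If $p\in P_+\cup P_-$, then $Z_\infty=p$ a.s. If
$p\in X_{\pm\infty}$, then $h(Z_i)\to\mp\infty$ a.s.
\end{lemma}

\begin{proof}
By Fatou's lemma and Lemma \ref{lem:local}(i), $\E^pM_0\le C_0$. The jumps are bounded
and each level is visited finitely often, so $h(Z_i)$ tends to $+\infty$ or to
$-\infty$. In the first case $n(Z_i)_-$ converges, because $M_0<\infty$. In the second
case $n(Z_i)_+$ converges. This proves the first claim.

Let $p=(\xi,+\infty)\in P_-$, and choose $a\ge0$ with $|\alpha^a\xi|<1$. The mirror
version of Lemma \ref{lem:local}(ii) and Fatou's lemma show that
$\E^p\sum_{j\le-a}L_j<\infty$. So $h(Z_i)\to+\infty$. Let $\tau$ be the first time at
which the height is at least $2R$. Under $\p_{e,y}$ with $h(y)\ge2R$, outside an event
of probability $\varepsilon_0(R)$ all later steps have level greater than $R$, by Lemma
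\ref{lem:meet}(ii). In that case $|n(Z_\tau)_--n(y)_-|\le C\lambda^{-R}M_R$. Letting
$y\to p$, we get
\[
\p^p\{|n(Z_\tau)_--\xi|>\lambda^{-R/2}\}\le\varepsilon_0(R)+C\lambda^{-R/2}.
\]
As $R\to\infty$ this gives $Z_\infty=p$.

Let $p\in X_{+\infty}$, and fix $i$ and $R$. As $y\to p$ we have $|n(y)_-|\to\infty$.
So by (\ref{eq:contr}) and Lemma \ref{lem:local}(i), with $\p_{e,y}$-probability tending
to $1$ the path goes below height $-i\rho$, necessarily after time $i$. If it also
reaches height $R$ by time $i$, then it descends through $[0,R]$. Hence
$\p^p\{\sup_ih(Z_i)\ge R\}\le\varepsilon_0(R)$, and so $h(Z_i)\to-\infty$. The remaining
cases are mirror versions.
\end{proof}

We use two facts of general Martin theory, see Dynkin \cite{Dyn}. First, a point $p$ of
the Martin boundary is minimal if and only if under $\p^p$ the chain converges a.s.~to
$p$ in the Martin compactification. Second, if $\nu_x$ is the law of the boundary limit
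of a transient irreducible chain started from $x$, then
$\mathrm d\nu_x/\mathrm d\nu_e$ is the Martin kernel of that chain at $x$.

\begin{proof}[Proof of Theorem \ref{th:ident}]
The relation $\sim$ is closed. It is $\Gamma$-invariant, since
$K(x,g^{-1}p)=K(gx,p)/K(g,p)$. The images of $N$ in $V_\pm$ and in $X$ are dense, so on
$W_\pm$ and on $X\times\Zb$ the relation is invariant under all translations by $V_\pm$
and by $X$, respectively. Note also that the complement of $W_-$ in
$\partial\widehat\Gamma$ is closed and $\Gamma$-invariant.

Suppose that $p=(\xi,+\infty)\in P_-$, $p'\ne p$ and $p\sim p'$. Assume first that
$p'\notin W_-$. For $0\ne u\in N$ and $i\to\infty$ we have
\[
(\alpha^{-i}u)\,p'\to p',\qquad
(\alpha^{-i}u)\,p\to(\iota_-\xi,+\infty)\in X_{+\infty}.
\]
So $p\sim(\iota_-\xi,+\infty)$, which contradicts Lemma \ref{lem:limit}. If $p'\in W_-$,
then its height is finite by the same lemma. After a translation we may assume that
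$\xi=0$. Then $t^{-i}p=p$, while $t^{-i}p'$ accumulates at a point of $X_{-\infty}$, and
we are back in the first case. By symmetry, every point of $P_+\cup P_-$ is alone in its
class. Now Lemma \ref{lem:limit} and the first fact above identify the minimal boundary.

Let $p\in W_-$ have finite height, and let $p'\sim p$. Since $t^ip\to(0,+\infty)\in P_-$,
the sequence $t^ip'$ has the same limit. Hence $p'\in W_-\setminus P_-$. So the class of
$p$ is a compact subset of the group $W_-\setminus P_-=V_-\rtimes\Z$. A left invariant
equivalence relation on a group is the partition into left cosets of a subgroup. Here the
subgroup is compact, so it lies in $V_-$. This gives $J_-$, and by symmetry $J_+$.

By Lemma \ref{lem:limit}, no point of $X_{+\infty}$ is equivalent to a point of
$X_{-\infty}$. If a point of $X\times\Z$ were equivalent to a point of $X_{\pm\infty}$,
then applying $t^{\mp i}$ and passing to a limit would produce such an equivalence. So
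each of $X\times\Z$, $X_{+\infty}$, $X_{-\infty}$ is a union of compact classes. The coset
argument in the groups $X\rtimes\Z$ and $X$ gives $H_0$ and $H_{\pm\infty}$.

Let $v\in J_\pm$. In the relation $(\xi,0)\sim(\xi+v,0)$, let $\xi\to\infty$ in such a way
that $\iota_\pm\xi\to0$. This gives $\iota_\pm v\in H_0$. Finally, if $\eta\in H_0$, then
$(0,k)\sim(\alpha^k\eta,k)$, so the limit points of $\alpha^k\eta$ as $k\to\pm\infty$ lie
in $H_{\pm\infty}$. If these groups are trivial, then $\eta$ is homoclinic, that is
$\eta\in\Delta N$. Then $H_0$ is a countable compact group, so it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}]
For $u\in N$ put
\[
\Psi(j,n,k)=\frac{G(ut^{-j},(n,k))}{G(t^{-j},(n,k))}
=\frac{G(t^{-j},(n-u,k))}{G(t^{-j},(n,k))}.
\]
Suppose that $R,R'\ge0$, $|u|^+_R,|u|^-_{-R}\le1$, $j,\tilde j,k,\tilde k\ge R+R'$, and
$\Delta(\tilde n-n)\in U_{R+R'}$. Write $\tilde n-n=n'+n''$ as in (\ref{eq:split}). We
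apply case (a) of Theorem \ref{th:cross} twice. The interval $[R,R+R']$ and the starting
points $ut^{-j},t^{-j}$ compare $\Psi(j,n,k)$ with $\Psi(j,n+n',\tilde k)$. The interval
$[-R-R',-R]$, the starting points $t^{-j},(-n'',-\tilde j)$, and the endpoints
$(n+n'-u,\tilde k),(n+n',\tilde k)$ compare the latter with
$\Psi(\tilde j,\tilde n,\tilde k)$. Thus
\[
|\log\Psi(j,n,k)-\log\Psi(\tilde j,\tilde n,\tilde k)|\le2\varepsilon(R').
\]
So $\Psi(j,n,k)$ converges to a positive continuous function $\beta(u,\omega)$ as
$j,k\to\infty$ and $\Delta n\to\omega$. The above estimate and the left invariance of $G$
show that $\beta$ satisfies the assumptions of Lemma \ref{lem:unique} in the Appendix.
Moreover, if $\omega(p)$ denotes the $X$-coordinate of $p$, then
\begin{equation}\label{eq:beta}
\frac{K(ut^{-j},p)}{K(t^{-j},p)}\to\beta(u,\omega(p))\quad\text{as }j\to\infty,
\text{ uniformly in }p\in P_-\cup X_{+\infty}.
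\end{equation}

Let $m$ be a probability measure on the compact set $P_-\cup X_{+\infty}$ such that
\begin{equation}\label{eq:conf}
um=K(u,\cdot)\,m,\qquad u\in N.
\end{equation}
Put $m_x=K(x,\cdot)m$, so that $um_x=m_{ux}$. Let $\bar m_x$ be the image of $m_x$ in $X$,
normalized to have mass one. By (\ref{eq:beta}), every limit point $\pi$ of
$\bar m_{t^{-j}}$ satisfies $u\pi=\beta(u,\cdot)\pi$ for all $u\in N$. By Lemma
\ref{lem:unique} there is only one such $\pi$. So $\bar m_{t^{-j}}\to\pi$, and $\pi$ does
not depend on $m$. The $\mu^\up$-walk has Martin kernel $e^{-s_\up h(x)}K(x,y)$. Therefore,
identifying $V_-$ with $P_-$, we have
\begin{equation}\label{eq:harm}
x\nu^\up=e^{-s_\up h(x)}K(x,\cdot)\,\nu^\up .
\end{equation}
Taking $m=\nu^\up$, we see that $\pi^\up$ exists and equals $\pi$.

Next we construct a solution of (\ref{eq:conf}) carried by $X_{+\infty}$. By
(\ref{eq:harm}), $\nu^\up$ charges the set $E=\{\xi:|\xi|\ge\delta_0\}$ for some
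$\delta_0>0$, and $\nu^\up(\alpha^{-j}E)\ge C^{-j}\nu^\up(E)$. Hence
$\int(1+|\xi|)^A\nu^\up(\mathrm d\xi)=\infty$ for some $A$. Put
$f_\delta(\xi)=(1+|\xi|)^Ae^{-\delta|\xi|}$, and let $m$ be a limit point of the normalized
measures $f_\delta\nu^\up$ as $\delta\downarrow0$. Their mass leaves every compact subset of
$V_-$, so $m$ is carried by $X_{+\infty}$. The ratio $f_\delta(\xi-u_-)/f_\delta(\xi)$ is
bounded, and tends to $1$ as $\xi\to\infty$ and $\delta\to0$. So $m$ satisfies
(\ref{eq:conf}).

For this $m$, the total mass of $m_x$ is a positive harmonic function of $x$ which depends
only on $h(x)$. By the Choquet--Deny theorem \cite{CD}, such a function is a nonnegative
combination of $e^{s_\up h}$ and $e^{s_\dn h}$. The chain associated with it has law
$\int\p^p\,m(\mathrm dp)$, and by Lemma \ref{lem:limit} its height tends to $-\infty$. So
the mass of $m_x$ is $e^{s_\dn h(x)}$. Consequently
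$\bar m_x=\sum_s\mu^\dn(s)\bar m_{xs}$, that is $\bar m_x=\E\,\bar m_{xZ_i}$ for the
$\mu^\dn$-walk $(Z_i)$. The measure $\bar m_{(n,-j)}$ is the translate of $\bar m_{t^{-j}}$
by $\iota_+n_+$. Letting $i\to\infty$, we obtain
\begin{equation}\label{eq:mx}
K(x,\cdot)\,m=e^{s_\dn h(x)}\,\iota_+(x\nu^\dn)*\pi^\up,\qquad
m=\iota_+\nu^\dn*\pi^\up .
\end{equation}
Since $\Delta N$ is dense, (\ref{eq:conf}) shows that $m$ has full support. This proves the
statement about (\ref{eq:formula}).

If translation by $\eta$ preserves $\pi^\up$, then it preserves both measures in
(\ref{eq:formula}), and so $\eta\in H_{+\infty}$. Conversely, let $\eta\in H_{+\infty}$. By
(\ref{eq:beta}), $\beta(u,\cdot+\eta)=\beta(u,\cdot)$. Then Lemma \ref{lem:unique} shows
that the translate of $\pi^\up$ by $\eta$ equals $\pi^\up$.

If $\nu^\up$ is absolutely continuous, then in total variation
\[
\|ut^{-j}\nu^\up-t^{-j}\nu^\up\|=\|(\alpha^ju)\nu^\up-\nu^\up\|\to0,\qquad u\in N .
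\]
So $\pi^\up$ is invariant under $\Delta N$, and $H_{+\infty}=X$. Conversely, if
$H_{+\infty}=X$, then $\pi^\up$ is the Haar measure and $\beta\equiv1$. Choose $R$ with
$\varepsilon(R)\le\log2$, and let $|u|^-_R\le1$. Apply Theorem \ref{th:cross}(a) with $c=0$,
the starting points $e,t^{-j}$ and the endpoints $u^{-1}y,y$. Letting $y\to p\in P_-$ and
$j\to\infty$, we get $K(u,p)\ge1/2$, that is $\nu^\up\le2u\nu^\up$. By density, the same
inequality holds for the translates of $\nu^\up$ by all $v$ in a neighborhood of $0$ in
$V_-$. Averaging over $v$ with respect to the Haar measure, we see that $\nu^\up$ is
absolutely continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
Let $\chi$ be a character of $X$. Every continuous character $\psi$ of $V_\pm$ satisfies
$|1-\psi(v)|\le C_\psi|v|$. Indeed, if $\mathrm{Re}\,\psi>0$ on the ball of radius $\delta$
and $|v|\le\delta/l$, then $\psi(v),\ldots,\psi(v)^l$ have positive real parts, so
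$|\arg\psi(v)|<\pi/(2l)$. Applying this to $\chi\circ\iota_\pm$, we get
\begin{equation}\label{eq:char}
|1-\chi(\Delta\alpha^jb)|\le C_\chi\lambda^{-|j|},\qquad b\in S\cap N,\ j\in\Z .
\end{equation}

Let $z_i$ be the total contribution of the $\mu^\up$-walk started from height $i$ until it
first reaches $i+1$, and put $F_i=\E\chi(\Delta z_i)$. The passage time has finite mean, so
(\ref{eq:char}) gives $\sum_{i\in\Z}|1-F_i|<\infty$. Conditioning on the first step,
\[
F_i=\mu^\up(t)+F_i\sum_{b\in N}\mu^\up(b)\chi(\Delta\alpha^ib)
+\mu^\up(t^{-1})F_{i-1}F_i .
\]
Since $\mu^\up(t)>0$, it follows that $F_i\ne0$. By the strong Markov property
\[
\int\chi\,\mathrm d(\alpha^{-j}\iota_-\nu^\up)=\prod_{i\ge-j}F_i\ne0,\qquad
\int\chi\,\mathrm d\pi^\up=\prod_{i\in\Z}F_i\ne0 .
\]
Thus no Fourier coefficient of $\pi^\up$ vanishes, and by symmetry the same holds for
$\pi^\dn$ and $\iota_+\nu^\dn$. Theorem \ref{th:formula} gives $H_{\pm\infty}=\{0\}$. By
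Theorem \ref{th:ident} it remains to show that $H_0=\{0\}$, and this is immediate if $N$ is
torsion-free.

In general, suppose that $0\ne\Delta u\in H_0$. Then $u$ has finite order. For $p\in X_k$,
$k\in\Z$, and $v=\alpha^ku$ we have $v^{-1}p\sim p$, that is $K(vx,p)=K(v,p)K(x,p)$ for all
$x$. Since $v$ has finite order, $K(v,p)=1$. Therefore the function
\[
f(p)=1-K(u,p)-K(\alpha u,p)+K(u+\alpha u,p)
\]
vanishes on $X_0$ and on $X_1$. Put $\Phi_k(n)=G(e,(n,k))$ and
\[
\mathcal D\Phi_k(n)=\Phi_k(n)-\Phi_k(n-u)-\Phi_k(n-\alpha u)+\Phi_k(n-u-\alpha u).
\]
Then $f=0$ on $X_k$ if and only if $\mathcal D\Phi_k(n)=o(\Phi_k(n))$ as
$|n_+|,|n_-|\to\infty$. For $n\ne0$, conditioning on the last step gives
\[
\Phi_k(n)=\mu(t)\Phi_{k-1}(n)+\mu(t^{-1})\Phi_{k+1}(n)
+\sum_{b\in N}\mu(b)\Phi_k(n-\alpha^kb).
\]
By irreducibility, all nonzero terms here are comparable with $\Phi_k(n)$. Applying
$\mathcal D$ and using induction, we find that $f=0$ on $X_k$ for every $k\ge0$. By
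continuity $f=0$ on $X_{+\infty}$. With $m$ from (\ref{eq:mx}), equation (\ref{eq:conf}) now
gives
\[
0=\int\chi f\,\mathrm dm=(1-\chi(\Delta u))(1-\chi(\Delta\alpha u))\int\chi\,\mathrm dm .
\]
The last integral is nonzero by (\ref{eq:mx}). So every character of $X$ is trivial on
$\Delta u$ or on $\Delta\alpha u$. This is impossible, as a group is never the union of two
proper subgroups.
\end{proof}

\section{Appendix}

\subsection{Homoclinic points and digits}

Here we verify the algebraic facts used above. If $n\in N$ and $n_+=0$, then
$\alpha^jn\to0$ as $j\to\infty$, so $n=0$ by discreteness. The same holds if $n_-=0$. Hence
$\iota_\pm$ are injective.

Let $Y\subset V$ be a compact set with $N+Y=V$, which contains the unit balls of $V_+$ and
$V_-$. Since $N+\alpha^{\mp j}Y=V$ for all $j$, the projections of $N$ to $V_\pm$ are dense.
So every $v\in V$ can be moved by an element of $N$ arbitrarily close to $V_+\times\{0\}$,
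and therefore $\Delta N$ is dense in $X$. For $u\ne0$ and $j\to\infty$, the points
$(n+\alpha^{\pm j}u,k)$ converge to $(n_\mp,k)\in W_\mp$, and the points
$(n+\alpha^ju+\alpha^{-j}u,k)$ converge to $(\Delta n,k)\in X_k$. By density, all the points
listed in the introduction belong to $\partial\widehat\Gamma$. There are no others, since
$N$ is discrete.

Clearly $\alpha^k\Delta n\to0$ as $|k|\to\infty$. Conversely, suppose that
$\alpha^k\eta\to0$ as $k\to+\infty$, and choose lifts $v_k\in V$ of $\alpha^k\eta$ with
$v_k\to0$. Then $v_{k+1}-\alpha v_k\in N$ tends to $0$, so it vanishes for large $k$. This
forces $(v_k)_+=0$, that is $\eta\in\iota_-V_-$. If also $\alpha^k\eta\to0$ as
$k\to-\infty$, then $\eta\in\iota_-V_-\cap\iota_+V_+=\Delta N$.

\begin{lemma}\label{lem:digits}
There is a finite symmetric set $D\subset N$ containing $0$ such that every $n\in N$ with
$|n|^-_a,|n|^+_b\le1$, $a<b$, can be written as $n=\sum_{a\le j<b}\alpha^jd_j$ with
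$d_j\in D$. Consequently, if $z\in N$, $a\le b$, $M\ge1$ and $|z|^-_a,|z|^+_b\le M$, then
$\alpha^{-a}z$ is represented by a word in $S$ of length at most $C(b-a+M)$.
\end{lemma}

\begin{proof}
For $a\le j\le b$ write $(\alpha^{-j}n_+,0)=n_j+v_j$ with $n_j\in N$ and $v_j\in Y$. By
assumption we may take $n_a=\alpha^{-a}n$ and $n_b=0$. Then
$d_j=n_j-\alpha n_{j+1}=\alpha v_{j+1}-v_j$ lies in the finite set $N\cap(\alpha Y-Y)$, and
$\sum_j\alpha^jd_j$ telescopes to $n$. For the second claim, apply the first with $a'=a-l$
and $b'=b+l$, where $l=1+\lceil\log_\lambda M\rceil$. In $\Gamma$ this gives
$\alpha^{-a}z=t^{-l}(d_{a'}t)\cdots(d_{b'-1}t)\,t^{a-b'}$.
\end{proof}

\subsection{Uniqueness of Gibbs measures}

The next lemma adapts the usual bounded distortion argument to the group $X$.

\begin{lemma}\label{lem:unique}
Let $\beta:N\times X\to(0,\infty)$ be continuous, with
\[
\beta(u+u',\omega)=\beta(u,\omega)\beta(u',\omega-\Delta u),\qquad
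\beta(\alpha u,\alpha\omega)=\beta(u,\omega).
\]
Assume that for some $R_0$ we have $\beta(u,\omega)\le2\beta(u,\omega')$ whenever $R\ge0$,
$|u|^+_R,|u|^-_{-R}\le1$ and $\omega-\omega'\in U_{R+R_0}$. Then at most one probability
measure $\pi$ on $X$ satisfies $u\pi=\beta(u,\cdot)\pi$ for all $u\in N$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\beta$. Let $N_R$ be the set of sums
$\sum_{|j|\le R}\alpha^jd_j$ with $d_j\in D$. Choose $R_1$ such that all finite sums of this
form satisfy $|\sum_{j\le0}\alpha^jd_j|^+_{R_1}\le1$ and
$|\sum_{j\ge0}\alpha^jd_j|^-_{-R_1}\le1$. For large $R$ consider the sets
\[
E_u=U_R-\Delta u,\qquad u\in N_{R+R_1}.
\]
Truncating the expansion of Lemma \ref{lem:digits}, we see that they cover $\Delta N$. Since
they are closed, they cover $X$. If $E_u$ and $E_{u'}$ intersect, then as in
(\ref{eq:split}) $u-u'=n'+n''$ with $|n'|^-_R,|n''|^+_{-R}\le2$. Also
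$|u-u'|^+_{R+2R_1},|u-u'|^-_{-R-2R_1}\le2$. It follows that $\alpha^{-R}n'$ and
$\alpha^Rn''$ lie in a fixed compact set, hence in a fixed finite set. So the multiplicity
of the cover is bounded uniformly in $R$.

The numbers $\beta(\alpha^jd,\omega)$, $d\in D$, are bounded away from $0$ and $\infty$,
uniformly in $j$ and $\omega$. So deleting from $u$ the digits with $|j|>R-R_0-R_1$ changes
$\beta(u,\cdot)$ only by a bounded factor. The distortion assumption applies to what remains,
and we get $\beta(u,\omega)\asymp\beta(u,0)$ for $\omega\in U_R$. Here $\asymp$ means that the
ratio is bounded above and below uniformly in $R$ and $u$. Thus every solution $\pi$ satisfies
$\pi(E_u)=\int_{U_R}\beta(u,\cdot)\,\mathrm d\pi\asymp\beta(u,0)\pi(U_R)$. Summing over $u$,
we obtain
\[
\pi(E_u)\asymp\beta(u,0)\Big/\sum_{u'\in N_{R+R_1}}\beta(u',0).
\]
The right-hand side does not depend on $\pi$, and the diameters of the $E_u$ tend to $0$ as
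$R\to\infty$. Hence any two solutions satisfy $\pi'\le C\pi$.

Let $a$ be the largest number with $\pi\ge a\pi'$. If $a<1$, then $(\pi-a\pi')/(1-a)$ is a
solution, so it dominates $\pi'/C$, contrary to the choice of $a$. Therefore $a=1$ and
$\pi=\pi'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anc} A.~Ancona. Positive harmonic functions and hyperbolicity. In \emph{Potential
Theory, Surveys and Problems}, Lecture Notes in Math.~1344, 1--23. Springer, 1988.

\bibitem{BSSW} A.~Bendikov, L.~Saloff-Coste, M.~Salvatori and W.~Woess. Brownian motion on
treebolic space: positive harmonic functions. \emph{Ann. Inst. Fourier} 66 (2016), 1691--1731.

\bibitem{vdB} J.~van den Berg. A uniqueness condition for Gibbs measures, with application to
the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152 (1993), 161--166.

\bibitem{BT} J.~Brieussel and R.~Tanaka. Discrete random walks on the group Sol. \emph{Israel
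J. Math.} 208 (2015), 291--321.

\bibitem{Bro} S.~Brofferio. Renewal theory on the affine group of an oriented tree.
\emph{J. Theoret. Probab.} 17 (2004), 819--859.

\bibitem{BSW} S.~Brofferio, M.~Salvatori and W.~Woess. Brownian motion and harmonic functions
on Sol$(p,q)$. \emph{Int. Math. Res. Not.} (2012), 5182--5218.

\bibitem{BW1} S.~Brofferio and W.~Woess. Green kernel estimates and the full Martin boundary
for random walks on lamplighter groups and Diestel--Leader graphs. \emph{Ann. Inst. H.
Poincar\'e Probab. Statist.} 41 (2005), 1101--1123.

\bibitem{BW2} S.~Brofferio and W.~Woess. Positive harmonic functions for semi-isotropic random
walks on trees, lamplighter groups, and DL-graphs. \emph{Potential Anal.} 24 (2006), 245--265.

\bibitem{BK} R.~M.~Burton and M.~Keane. Density and uniqueness in percolation. \emph{Comm.
Math. Phys.} 121 (1989), 501--505.

\bibitem{CD} G.~Choquet and J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$.
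\emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{Dyn} E.~B.~Dynkin. Boundary theory of Markov processes (the discrete case).
\emph{Russian Math. Surveys} 24 (1969), no.~2, 1--42.

\bibitem{Elie} L.~\'Elie. Comportement asymptotique du noyau potentiel sur les groupes de Lie.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 257--364.

\bibitem{Erd} P.~Erd\H os. On a family of symmetric Bernoulli convolutions. \emph{Amer. J.
Math.} 61 (1939), 974--976.

\bibitem{Gol} C.~M.~Goldie. Implicit renewal theory and tails of solutions of random equations.
\emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{Kai} V.~A.~Kaimanovich. Poisson boundaries of random walks on discrete solvable groups.
In \emph{Probability Measures on Groups X}, 205--238. Plenum, 1991.

\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik. Random walks on discrete groups: boundary and
entropy. \emph{Ann. Probab.} 11 (1983), 457--490.

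\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9
(1959), 1141--1164.

\bibitem{LS} D.~Lind and K.~Schmidt. Homoclinic points of algebraic $\Z^d$-actions.
\emph{J. Amer. Math. Soc.} 12 (1999), 953--980.

\bibitem{NS} P.~Ney and F.~Spitzer. The Martin boundary for random walk. \emph{Trans. Amer.
Math. Soc.} 121 (1966), 116--132.

\bibitem{Pat} S.~J.~Patterson. The limit set of a Fuchsian group. \emph{Acta Math.} 136 (1976),
241--273.

\bibitem{Rue} D.~Ruelle. \emph{Thermodynamic Formalism}. Addison-Wesley, 1978.

\bibitem{Woe} W.~Woess. Lamplighters, Diestel--Leader graphs, random walks, and harmonic
functions. \emph{Combin. Probab. Comput.} 14 (2005), 415--433.

\end{thebibliography}

\end{document}
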